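# The exact vanishing rate in semibounded spectral subspaces of Dirac type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär and Strohmaier proved that a nonzero section in a semibounded spectral subspace of a Dirac type operator cannot vanish on an open set. We determine exactly how fast such a section can vanish at a single point. For nonincreasing $h$, the sections whose $L^2$ norm on $B(p,r)$ is $O(e^{-h(r)})$ form the zero space if $\int_0h=\infty$, and a dense subspace if $\int_0h<\infty$. This holds for every Dirac type operator, every self-adjoint extension and every point. In the uniqueness half, semiboundedness can be replaced by one-sided quasi-analytic decay of the spectral measure.

## 1. Introduction

The setting is that of [BS]. Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\ge1$, without boundary and not necessarily complete. Let $E$ be a Hermitian vector bundle over $M$. Let $D$ be of Dirac type: it is a formally self-adjoint first order operator on $E$, and $D^2$ has principal part $-g^{jk}\partial_j\partial_k$. Let $A$ be any self-adjoint extension of $D|_{C_c^\infty}$ in $\mathcal H=L^2(M,E)$. Put
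$$\mathcal H_{\ge\lambda_0}=1_{[\lambda_0,\infty)}(A)\mathcal H,\qquad T_\varphi(\lambda)=\|1_{(-\infty,-\lambda]}(A)\varphi\|,\qquad m_\varphi(p,r)=\|\varphi\|_{L^2(B(p,r))}.$$
Every statement below has a mirror image, obtained by replacing $A$ with $-A$.

### Known results

Bär and Strohmaier [BS] proved that a section $\varphi\in\mathcal H_{\ge\lambda_0}$ vanishing on a nonempty open set is zero. The case of closed $M$ is due to Bär [B]. A closing remark of [BS] notes that analyticity in a strip suffices, which covers exponential decay of $T_\varphi$. I know of no stronger result in this generality. More is known in special settings.

* **The circle and the line.** A nonzero Hardy function has a locally integrable logarithm, and outer functions show that this is sharp. Levinson and Beurling found the one-sided Fourier decay that prevents vanishing on an interval. Volberg proved that a regular decay of this kind gives an integrable logarithm. See [VJ] and [K, Chapter VII and Addendum].
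* **Euclidean harmonic functions.** Rao [R] found an unimprovable condition on the decay of Cauchy data at one boundary point of a ball that forces uniqueness. See also Maz'ya and Havin [MH].
* **Two-sided spectral decay.** Theorems of Levinson, Ingham and Chernoff type are known on symmetric spaces [BR, BPR, GT]. On compact quasi-analytic manifolds, Bhowmik and Pradhan [BP] prove uniqueness from sets of positive measure. These results require decay of the whole spectral expansion. An element of $\mathcal H_{\ge\lambda_0}$ need not even be continuous.

### New results

Call $\omega:[1,\infty)\to(0,\infty)$ *admissible* if
$$\frac{\omega(\lambda)}{\sqrt\lambda}\ \text{ is nondecreasing},\qquad \int_1^\infty\frac{\omega(\lambda)}{\lambda^2}\,d\lambda=\infty .$$
An example is $\omega(\lambda)=\lambda/(2+\log\lambda)$. The monotonicity condition comes from Brennan's form of Volberg's theorem [K, Addendum].

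**Theorem 1.** *Let $0\ne\varphi\in\mathcal H$ satisfy $T_\varphi(\lambda)=O(e^{-\omega(\lambda)})$ for an admissible $\omega$. Then for every compact $Y\subset M$,*
$$\inf_{p\in Y}\int_0^1\log m_\varphi(p,r)\,dr>-\infty .$$
*In particular, there is $C$ such that $m_\varphi(p,r)\ge e^{-C/r}$ for all $p\in Y$ and $0<r\le1$.*

The theorem of [BS] is the case in which $T_\varphi(\lambda)=0$ for large $\lambda$ and $m_\varphi(p,r)=0$ for small $r$. Theorem 1 weakens both hypotheses at once. Its converse holds for every operator.

**Theorem 2.** *Let $p\in M$ and $\lambda_0\in\mathbb R$. Let $h:(0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1h<\infty$. Then the smooth sections $\varphi\in\mathcal H_{\ge\lambda_0}$ satisfying*
$$|\varphi(q)|\le e^{-h(\operatorname{dist}(p,q))}\quad\text{for all $q\neq p$ in some neighbourhood of $p$}$$
*are dense in $\mathcal H_{\ge\lambda_0}$.*

Recall that $\mathcal H_{\ge\lambda_0}\ne\{0\}$ by [BS]. The two theorems immediately give the following dichotomy.

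**Corollary 3.** *Let $h:(0,1]\to[0,\infty)$ be nonincreasing. The space*
$$\{\varphi\in\mathcal H_{\ge\lambda_0}:\ m_\varphi(p,r)=O(e^{-h(r)})\text{ as }r\to0\}$$
*is $\{0\}$ if $\int_0^1h=\infty$, and is dense in $\mathcal H_{\ge\lambda_0}$ if $\int_0^1h<\infty$.*

For example, the rate $\exp\big(-r^{-1}\log^{-a}(1/r)\big)$ forces a positive energy state to be zero exactly when $a\le1$. The threshold does not depend on the dimension, the metric, the potential or the extension.

The next proposition shows that the divergence condition on $\omega$ is necessary, and that its regularity condition cannot simply be dropped.

**Proposition 4.**

(a) *If $\int_1^\infty\lambda^{-2}\log T_\varphi(\lambda)\,d\lambda=-\infty$ and $\varphi$ vanishes on a nonempty open set, then $\varphi=0$.*

(b) *If $\omega>0$ is nondecreasing and $\int_1^\infty\lambda^{-2}\omega(\lambda)\,d\lambda<\infty$, then every nonempty open set contains the support of some $\varphi\ne0$ with $T_\varphi=O(e^{-\omega})$.*

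(c) *For each $p$ there is $\varphi\ne0$ with $\int_1^\infty\lambda^{-2}\log T_\varphi(\lambda)\,d\lambda=\int_0^1\log m_\varphi(p,r)\,dr=-\infty$.*

We also obtain a one-point version of the anti-locality theorems of [SG, V].

**Corollary 5.** *Let $M$ be complete, $c\ge0$ and $u\in H^1(M)$. Suppose that for some $p$,*
$$\int_0^1\log\Big(\|u\|_{H^1(B(p,r))}+\|(c^2-\Delta_g)^{1/2}u\|_{L^2(B(p,r))}\Big)dr=-\infty .$$
*Then $u=0$.*

### Methods

As in [BS], Theorem 1 uses finite propagation speed and an elliptic equation on $\mathbb R\times M$. We apply these tools to the jets of $e^{itA}\varphi$ at one point, and combine them with a version of Volberg's theorem proved in Section 3.

For Theorem 2, a Kelvin transform sends $(0,p)\in\mathbb R\times M$ to infinity. There we prove a Carleman estimate whose weight can absorb any integrable monotone $h$. A gluing argument then produces exact elements of the spectral subspace.

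## 2. Standard tools

For a finite complex measure $\mu$ on $\mathbb R$, write $\|\mu\|$ for its total variation and $\hat\mu(t)=\int e^{it\lambda}d\mu(\lambda)$. We use the same transform for functions.

**Finite propagation speed** ([BS, §4], [C]). Let $u\in C_c^\infty(M,E)$, and suppose the closed $\rho$-neighbourhood of $\operatorname{supp}u$ is compact. For $|t|<\rho$, the section $e^{itA}u$ is supported in the closed $|t|$-neighbourhood of $\operatorname{supp}u$. By duality, for $q$ in a given compact set there is $r_0\in(0,1]$ such that
$$\|e^{itA}\varphi\|_{L^2(B(q,r))}\le m_\varphi(q,r+|t|)\qquad(r+|t|<r_0).\tag{1}$$

**Elliptic estimates.** On $\operatorname{dom}A^k$, the operator $A^k$ acts as $D^k$ in the sense of distributions. Let $N>|\alpha|+n/2$. Rescaled interior estimates and Sobolev embedding give, in local coordinates and a local frame,
$$|\partial^\alpha v(q)|\le Cr^{-N}\sum_{k=0}^Nr^k\|A^kv\|_{L^2(B(q,r))}\qquad(v\in\operatorname{dom}A^N).\tag{2}$$
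This holds for small $r$, locally uniformly in $q$.

**Aronszajn's theorem** [A]. Consider a linear second order elliptic system with smooth coefficients and real scalar principal part on a connected manifold. A solution that vanishes to infinite order at one point is zero.

We use this as follows. If $v$ has bounded spectral support, then $U(t)=e^{-tA}v$ is a smooth solution of $(\partial_t^2-D^2)U=0$ on $\mathbb R\times M$. Hence, for such $v$,
$$\text{if every }A^kv\ (k\ge0)\text{ vanishes to infinite order at }p,\text{ then }v=0.\tag{3}$$

## 3. A one-dimensional lemma

The following is a version of Volberg's theorem for sequences of measures on the line. We give a short direct proof. Its use of outer functions with concentrated mass is in the spirit of constructions of Khrushchev and Malman; see [M].

**Lemma 6.** *Let $\omega$ be admissible. Let $\mu_j\to\mu$ in total variation, where*
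$$\|\mu_j\|\le C,\qquad|\mu_j|((-\infty,-\lambda])\le Ce^{-\omega(\lambda)}\quad(\lambda\ge1).$$
*Suppose that $\int_{-\delta}^\delta\log|\hat\mu_j|\to-\infty$ for every $\delta>0$, the value $-\infty$ being allowed. Then $\mu=0$.*

*Proof.* Normalize so that $C=1$. Fix $\Lambda\ge1$, and put $\tau=\omega(\Lambda)$ and $a=\tau^2/25$. Let $\nu_j,\nu$ be the images of $\mu_j,\mu$ under $\lambda\mapsto\lambda/\Lambda$. Admissibility gives $|\nu_j|((-\infty,-\lambda])\le e^{-\tau\sqrt\lambda}$ for $\lambda\ge1$. Integration by parts then gives
$$\int_{(-\infty,-1]}e^{\tau\sqrt{|\lambda|}/2}\,d|\nu_j|(\lambda)\le2e^{-\tau/2}.\tag{4}$$

*Step 1: an outer function.* Fix $\delta>0$. For large $j$ there is a bounded function $b$, supported in $[-\delta,\delta]$, with $0\le b\le-\log|\hat\nu_j|$ and $\int b=\pi a$. For $\operatorname{Im}z>0$ define
$$\Theta(z)=\exp\Big(\frac1{\pi i}\int\frac{b(s)}{s-z}\,ds\Big).$$
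Then $\log|\Theta|$ is the Poisson integral of $b$. So $\Theta$ is bounded, $|\Theta\hat\nu_j|\le1$ almost everywhere on $\mathbb R$, and
$$1\le|\Theta(z)|\le e^{a/\operatorname{Im}z},\qquad|\Theta(iy)|\ge e^{ay/(y^2+\delta^2)} .$$

*Step 2: a contour shift.* Fix $y>0$, let $P_y(t)=y/(\pi(t^2+y^2))$, and put
$$I(\lambda)=\int_{\mathbb R}\Theta(t)e^{i(\lambda+1)t}P_y(t)\,dt .$$
By Fubini's theorem, $|\int I\,d\nu_j|\le1$. For $\lambda>-1$, Poisson's formula gives $I(\lambda)=\Theta(iy)e^{-(\lambda+1)y}$.

For $\lambda\le-1$, put $\eta_0=\sqrt{a/|\lambda|}$. Move the contour to $\operatorname{Im}t=\eta$, where $\eta=\eta_0/2$ if $y\ge\eta_0$, and $\eta=2\eta_0$ otherwise. In both cases
$$\int|P_y(t+i\eta)|\,dt\le\frac y{|y-\eta|}\le2,\qquad\frac a\eta+|\lambda|\eta=\frac\tau2\sqrt{|\lambda|}.$$
The pole $iy$ is crossed only when $y<\eta_0$. It then contributes at most $|\Theta(iy)|e^{|\lambda|\eta_0}$. Thus
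$$|I(\lambda)|\le3|\Theta(iy)|e^{\tau\sqrt{|\lambda|}/2}\qquad(\lambda\le-1).$$
Combining these facts with (4), we get
$$\Big|\int_{(-1,\infty)}e^{-(\lambda+1)y}\,d\nu_j(\lambda)\Big|\le e^{-ay/(y^2+\delta^2)}+6e^{-\tau/2}.$$
Let $j\to\infty$ and then $\delta\to0$. The function $f(y)=\int_{(-1,\infty)}e^{-(\lambda+1)y}d\nu(\lambda)$ therefore satisfies
$$|f(y)|\le e^{-a/y}+6e^{-\tau/2}\qquad(y>0).$$

*Step 3: the Cauchy transform.* Let $\operatorname{Re}\zeta=-2$. Since $a/y+y/4\ge\tau/5$,
$$\Big|\int_{(-1,\infty)}\frac{d\nu(\lambda)}{\lambda-\zeta}\Big|=\Big|\int_0^\infty f(y)e^{(1+\zeta)y}dy\Big|\le8e^{-\tau/5}.$$
Put $\mathcal C(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$. Undo the scaling and bound the part $\lambda\le-\Lambda$ by its total variation. This gives
$$|\mathcal C(-2\Lambda\pm i)|\le9e^{-\omega(\Lambda)/5}\qquad\text{for every }\Lambda\ge1 .$$
Hence $\int\log|\mathcal C(x\pm i)|(1+x^2)^{-1}dx=-\infty$. The function $\mathcal C$ is bounded and holomorphic on the half-planes $\pm\operatorname{Im}z\ge1$, so it vanishes there. It therefore vanishes on $\mathbb C\setminus\mathbb R$, and $\mu=0$. ∎

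## 4. Proof of Theorem 1

Normalize $\|\varphi\|=1$ and write $m=m_\varphi$. Suppose the infimum is $-\infty$. Then there are points $p_j\to p$ with $\int_0^1\log m(p_j,r)\,dr\to-\infty$. Since $m$ is nondecreasing in $r$,
$$\int_0^\delta\log m(p_j,r)\,dr\le\delta\int_0^1\log m(p_j,r)\,dr\to-\infty\qquad(0<\delta\le1).\tag{5}$$

*Step 1: spectral measures of jets.* Fix coordinates and a frame near $p$, a multi-index $\alpha$, and an integer $N>|\alpha|+n/2+1$. For $q$ near $p$, let $\ell_q(v)$ be a fixed component of $\partial^\alpha v(q)$. The space $\operatorname{dom}A^N$ embeds continuously in $C^{|\alpha|+1}_{\rm loc}$. Hence
$$\ell_q(v)=((A+i)^Nv,u_q)$$
for some $u_q\in\mathcal H$ depending continuously on $q$.

The measure $\sigma_q(S)=(1_S(A)\varphi,u_q)$ depends continuously on $q$ in total variation. It satisfies
$$|\sigma_q|((-\infty,-\lambda])\le\|u_q\|T_\varphi(\lambda)\le Ce^{-\omega(\lambda)}.\tag{6}$$

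*Step 2: averaging in time.* Fix $\beta\in C_c^\infty((0,1))$. For $t\ne0$ put
$$F_q(t)=\ell_q(\hat\beta(tA)\varphi)=\int\hat\beta(t\lambda)(\lambda+i)^Nd\sigma_q(\lambda).$$
Integration by parts gives
$$A^k\hat\beta(tA)\varphi=(i/t)^k\int_0^1\beta^{(k)}(s)e^{istA}\varphi\,ds .$$
Apply (1) and (2) with $r=|t|$. For small $|t|$, uniformly for $q$ near $p$, we obtain
$$|F_q(t)|\le C|t|^{-N}m(q,2|t|).\tag{7}$$

*Step 3: passing to finite measures.* The functions $1/(t+i)$ and $t/(t+i)$ are Fourier transforms of finite measures on $[0,\infty)$. The function $t\mapsto\hat\beta(t\lambda)$ is the transform of a measure supported between $0$ and $\lambda$, with norm at most $\|\beta\|_{L^1}$. For $\lambda\neq0$ we also have $t^N\hat\beta(t\lambda)=(i/\lambda)^N\widehat{\beta^{(N)}}(t\lambda)$. Consequently
$$\Big(\frac t{t+i}\Big)^N\hat\beta(t\lambda)=\hat\rho_\lambda(t),$$
where
$$\|\rho_\lambda\|\le C(1+|\lambda|)^{-N},\qquad\operatorname{supp}\rho_\lambda\subset[\min(\lambda,0),\infty).$$

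Define $\mu_q=\int\rho_\lambda\,(\lambda+i)^Nd\sigma_q(\lambda)$. This is a finite measure that depends continuously on $q$ in total variation. By the support property of $\rho_\lambda$, it satisfies a tail bound of the form (6). For $t\ne0$,
$$\hat\mu_q(t)=\Big(\frac t{t+i}\Big)^NF_q(t).$$
By (7), $|\hat\mu_q(t)|\le Cm(q,2|t|)$ for small $t\neq0$. By (5), Lemma 6 applies to $\mu_{p_j}\to\mu_p$. Thus $F_p(t)=0$ for all $t\ne0$.

*Step 4: conclusion.* This holds for every $\beta$. Each function in $C_c^\infty(\mathbb R\setminus\{0\})$ is a sum of a positive and a negative dilate of such functions. So the Fourier transform of the tempered distribution $(\lambda+i)^N\sigma_p$ is supported at $0$. The distribution is therefore a polynomial.

By (6), the left tail of $\sigma_p$ decays faster than any power. Hence the polynomial is zero, and $\sigma_p=0$.

It follows that $\ell_p(A^k1_I(A)\varphi)=0$ for every bounded interval $I$ and every $k\ge0$. The multi-index and the component were arbitrary, so (3) gives $1_I(A)\varphi=0$. Thus $\varphi=0$, a contradiction.

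The last assertion of the theorem follows from
$$r\log m(p,r)\ge\int_0^r\log m(p,s)\,ds\ge\int_0^1\log m(p,s)\,ds.\qquad∎$$

## 5. A weighted right inverse of the Laplacian

Let $d=n+1$. Write $y=(y_0,\dots,y_n)\in\mathbb R^d$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. In this section and the next, $\Delta$ is the Euclidean Laplacian on $\mathbb R^d$.

We perturb the linear Carleman weight $y_0$. Convexifying such a weight is a standard device; see [KSU]. Here we convexify at every dyadic scale, which compensates for a growing term with summable dyadic slopes.

Fix $\theta\in C^\infty(\mathbb R^d;[0,1])$ with $\theta=0$ for $|y|\le\frac12$ and $\theta=1$ for $|y|\ge1$. For a sequence $(a_j)_{j\ge2}$ with
$$a_j\ge\tfrac14\delta_02^{-j/2},\qquad\sum_ja_j\le\delta_0,\tag{8}$$
define
$$\Omega(y)=\sum_ja_j2^j\theta(2^{-j}y),\qquad k(s)=\sum_ja_j2^j\big(\langle2^{-j}s\rangle-1\big),$$
$$\psi(y)=y_0-C_0k(y_0)+\Omega(y).$$
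Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces with norms
$$\|w\|_{\mathcal X}=\sum_{|\alpha|\le2}\|e^\psi\partial^\alpha w\|_{L^2(\mathbb R^d)},\qquad\|F\|_{\mathcal Y}=\|\langle y\rangle e^\psi F\|_{L^2(\mathbb R^d)} .$$

**Lemma 7.** *There are positive constants $C_0,\delta_0,C$, depending only on $d$ and $\theta$, such that the following holds for every sequence satisfying (8).*

(i) *We have $\psi(0)=0$ and $|\nabla\psi|\le2$. Moreover $\psi\ge\Omega$ on $\{y_0\ge0\}$.*

(ii) *There is a linear map $\mathcal R:\mathcal Y\to\mathcal X$ with $\Delta\mathcal RF=F$ and $\|\mathcal R\|\le C$.*

*Proof.* Take $\delta_0\le1$ and put
$$\kappa=k''(y_0)=\sum_ja_j2^{-j}\langle2^{-j}y_0\rangle^{-3}\le1 .$$
Since $|(\langle s\rangle^{-3})''|\le12\langle s\rangle^{-3}$ and $j\ge2$, we have $|\kappa''|\le\kappa$. The derivatives of $\theta(2^{-j}y)$ are supported in $|y|\le2^j$. So, writing $\Omega''$ for the Hessian,
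$$\|\Omega''\|\le C_1\kappa,\qquad|\Delta^2\Omega|\le C_1\kappa,$$
where $C_1$ depends only on $d$ and $\theta$.

Set $C_0=1+21C_1+4C_1^2$. Choose $\delta_0$ so that $(C_0+\sup|\nabla\theta|)\delta_0\le\frac14$. Then $|\nabla\psi-e_0|\le\frac14$ and $C_0k(y_0)\le|y_0|/4$. This proves (i).

For real $v\in C_c^\infty(\mathbb R^d)$, write $e^{-\psi}\Delta(e^\psi v)=Sv+S'v$, where
$$S=\Delta+|\nabla\psi|^2,\qquad S'=2\nabla\psi\cdot\nabla+\Delta\psi .$$
Integration by parts gives
$$2(Sv,S'v)=\int\Big(-4\psi''(\nabla v,\nabla v)-4\psi''(\nabla\psi,\nabla\psi)v^2+(\Delta^2\psi)v^2\Big).$$
We have $-\psi''=C_0\kappa\,e_0\otimes e_0-\Omega''$ and $\Delta^2\psi\ge-(C_0+C_1)\kappa$. Also $(\partial_0\psi)^2\ge9/16$ and $|\nabla\psi|^2\le2$. With $X=\|\kappa^{1/2}v\|$, it follows that
$$2(Sv,S'v)\ge(C_0-9C_1)X^2-4C_1\int\kappa|\nabla v|^2 .$$
A second integration by parts gives
$$\int\kappa|\nabla v|^2=-\int\kappa v\,Sv+\int\big(\kappa|\nabla\psi|^2+\tfrac12\kappa''\big)v^2\le X\|Sv\|+3X^2 .$$
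Therefore
$$\|Sv+S'v\|^2\ge\|Sv\|^2-4C_1X\|Sv\|+(C_0-21C_1)X^2\ge X^2 .$$

The lower bound in (8) gives $\kappa\ge c\langle y_0\rangle^{-3/2}\ge c\langle y\rangle^{-2}$. We have thus proved
$$\|\langle y\rangle^{-1}e^{-\psi}u\|\le C\|e^{-\psi}\Delta u\|\qquad(u\in C_c^\infty(\mathbb R^d)).$$

For $F\in\mathcal Y$, the functional $e^{-\psi}\Delta u\mapsto\int Fu$ therefore has norm at most $C\|F\|_{\mathcal Y}$. Extend it by continuity, and by zero on the orthogonal complement of its domain. The Riesz theorem gives $w=\mathcal RF$, linear in $F$, with $\Delta w=F$ and $\|e^\psi w\|\le C\|F\|_{\mathcal Y}$.

Finally, sum the interior $H^2$ estimates over unit cubes, using $|\nabla\psi|\le2$. This gives $\|w\|_{\mathcal X}\le C\|F\|_{\mathcal Y}$. ∎

We apply $\mathcal R$ componentwise to vector-valued functions.

## 6. Proof of Theorem 2

Replacing $D$ by $D-\lambda_0$, we may assume $\lambda_0=0$. Put $P_+=1_{[0,\infty)}(A)$ and $P_-=1-P_+$.

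We use two parameters. The number $R\ge4$ will be fixed first, and then $\varepsilon>0$ will be small depending on $R$. Constants $C$ are independent of both. Constants $C_R$ are independent of $\varepsilon$.

Rescale the metric to $\varepsilon^{-2}g$. This multiplies the norm of $\mathcal H$ by $\varepsilon^{-n/2}$ and does not change $P_\pm$. Until the last step, all norms refer to the rescaled metric.

Fix normal coordinates for $g$ at $p$ and a unitary frame near $p$. Let $x$ denote these coordinates divided by $\varepsilon$, and put $Z=(t,x)\in\mathbb R^d$. On $\mathbb R\times M$ define
$$L=\partial_t+\varepsilon D,\qquad L'=\partial_t-\varepsilon D .$$
For $|Z|<4R$ we have $LL'=\Delta+Q$, where
$$Q=\big(g^{jk}(\varepsilon x)-\delta^{jk}\big)\partial_j\partial_k+\varepsilon B^j(\varepsilon x)\partial_j+\varepsilon^2B(\varepsilon x).\tag{9}$$
Here $B^j$ and $B$ are fixed smooth matrix functions, and $g^{jk}(\varepsilon x)-\delta^{jk}=O(\varepsilon^2|x|^2)$. Let
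$$\Gamma=\{Z:\ t>0,\ 2R<|Z|<3R\}.$$

### 6.1. Local solutions with prescribed decay

**Lemma 8.** *For small $\varepsilon$ there is a linear map $\mathcal S$ that takes smooth sections $b$ supported in $\{1\le|Z|\le2\}$ to smooth sections on $\{t\ge0,\ |Z|<4R\}$. It satisfies $L\mathcal Sb=b$ and*
$$|\mathcal Sb(Z)|=o\big(e^{-h(\varepsilon|Z|)}\big)\quad\text{as }Z\to0,\tag{10}$$
$$\|\mathcal Sb\|_{L^2(\Gamma)}\le\big(CR^{1-d/2}+C_R\varepsilon\big)\|b\|_{L^2},\tag{11}$$
$$\|\mathcal Sb(0,\cdot)\|_{L^2(|x|<3R)}\le C_R\|b\|_{L^2}.\tag{12}$$

*Proof. The weight.* By monotonicity of $h$,
$$\sum_{j\ge2}2^{-j}h(\varepsilon2^{-j-1})\le\frac4\varepsilon\int_0^1h<\infty .$$
So for $J=J(\varepsilon)\ge2$ large enough, the sequence
$$a_j=\tfrac14\delta_02^{-j/2}+1_{\{j\ge J\}}2^{-j}h(\varepsilon2^{-j-1})$$
satisfies (8). This is the only use of the integrability of $h$.

For $2^j\le|y|<2^{j+1}$ we have $\Omega(y)\ge a_j2^j$. Hence, on $\{y_0\ge0,\ |y|\ge4\}$,
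$$\psi(y)\ge\tfrac18\delta_0|y|^{1/2}+1_{\{|y|\ge2^J\}}\,h(\varepsilon/|y|).\tag{13}$$
The weight depends on $\varepsilon$, but the constants of Lemma 7 do not.

*The construction.* Let $\mathcal Kw(Z)=|Z|^{2-d}w(y)$, with $y=Z/|Z|^2$, be the Kelvin transform. It is an involution, and
$$\Delta\mathcal K=|Z|^{-4}\mathcal K\Delta,\qquad\mathcal K\partial_j\mathcal K=\sum_k\big(|y|^2\delta_{jk}-2y_jy_k\big)\partial_k+(2-d)y_j .$$
The equation $LL'\mathcal Kw=b$ on $0<|Z|<4R$ is therefore equivalent to
$$(\Delta+\tilde Q)w=\tilde b\quad\text{on }|y|>1/(4R),$$
where $\tilde Q=|y|^{-4}\mathcal KQ\mathcal K$ and $\tilde b=|y|^{-4}\mathcal Kb$.

By (9), $\tilde Q$ is a second order operator whose coefficients are bounded by $C_R\varepsilon\langle y\rangle^{-2}$. Their derivatives of every order are bounded. Extend the coefficients by zero to $|y|\le1/(4R)$. Then $\|\tilde Q\|_{\mathcal X\to\mathcal Y}\le C_R\varepsilon$.

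The function $\tilde b$ is supported in $\frac12\le|y|\le1$, and $\|\tilde b\|_{\mathcal Y}\le C\|b\|$. For small $\varepsilon$ we may define
$$w=\mathcal R(1+\tilde Q\mathcal R)^{-1}\tilde b,\qquad\mathcal Sb=L'\mathcal Kw .$$
By elliptic regularity, $\mathcal Sb$ is smooth on $0<|Z|<4R$. It satisfies $L\mathcal Sb=b$ there. With $w_0=\mathcal R\tilde b$, we have
$$\|w\|_{\mathcal X}+\|w_0\|_{\mathcal X}\le C\|b\|,\qquad\|w-w_0\|_{\mathcal X}\le C_R\varepsilon\|b\|.\tag{14}$$

*Proof of (10).* For $|y|\ge4$, interior estimates for $(\Delta+\tilde Q)w=0$ give
$$|\partial^\alpha w(y)|\le C_{\alpha,R}\|w\|_{L^2(B(y,1))}\le C'_{\alpha,R}\,e^{-\psi(y)}\|b\| .$$
Returning to the variable $Z$ costs only powers of $|y|$. The first term in (13) absorbs them. So, as $Z\to0$ with $t\ge0$, every derivative of $\mathcal Sb$ is $O(|Z|^Ne^{-h(\varepsilon|Z|)})$ for every $N$. This proves (10). It also shows that $\mathcal Sb$, restricted to $t\ge0$, extends smoothly to $Z=0$.

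*Proof of (11).* The function $w_0$ is harmonic in $|y|<\frac12$. So $|w_0|+|\nabla w_0|\le C\|b\|$ on $|y|\le\frac14$. For $|Z|\ge4$ it follows that
$$|\mathcal Kw_0|\le C|Z|^{2-d}\|b\|,\qquad|\nabla\mathcal Kw_0|\le C|Z|^{1-d}\|b\| .$$
The first order coefficients of $L'$ are bounded, and its zero order coefficient is $O(\varepsilon)$. Hence $L'\mathcal Kw_0$ obeys the bound in (11). By (14), the contribution of $w-w_0$ is at most $C_R\varepsilon\|b\|$.

*Proof of (12).* On $\{y_0\ge0,\ |y|>1/(4R)\}$, each fixed power of $|y|$ is at most $C_Re^\psi$, by (13) and Lemma 7(i). So $\mathcal Kw$ has $H^2$ norm at most $C_R\|b\|$ on $\{t>0,\ |Z|<4R\}$. The trace theorem gives (12). ∎

### 6.2. Gluing

Choose smooth cutoffs $\chi_1,\chi_2$ with values in $[0,1]$ such that:

* $\chi_1=1$ for $|Z|\le1$, and $\chi_1=0$ for $|Z|\ge2$;
* $\chi_2=1$ for $|Z|\le2R$, $\chi_2=0$ for $|Z|\ge3R$, and $|\nabla\chi_2|\le C/R$.

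If $L\Phi=0$ in $|Z|<2R$, then $\Phi$ is smooth there, and we define
$$\mathcal V\Phi=-\chi_1\Phi+\chi_2\,\mathcal S[L,\chi_1]\Phi .$$
This is a smooth, compactly supported section on $[0,\infty)\times M$. The section
$$L\mathcal V\Phi=[L,\chi_2]\,\mathcal S[L,\chi_1]\Phi$$
is supported in $\overline\Gamma$. By (11) and (12),
$$\|L\mathcal V\Phi\|_{L^2(\Gamma)}\le\big(CR^{-d/2}+C_R\varepsilon\big)\sup_{|Z|\le2}|\Phi|,\qquad\|\mathcal V\Phi(0)\|\le C_R\sup_{|Z|\le2}|\Phi|.\tag{15}$$

For $f\in L^2(\Gamma)$, extended by zero to $\mathbb R\times M$, put
$$Gf(t)=\int_{-\infty}^te^{-(t-s)\varepsilon A}P_+f(s)\,ds-\int_t^\infty e^{-(t-s)\varepsilon A}P_-f(s)\,ds .$$
The operators in both integrands are contractions. So $Gf\in C(\mathbb R;\mathcal H)$ and
$$\sup_t\|Gf(t)\|\le\int\|f(s)\|\,ds\le CR^{1/2}\|f\|_{L^2(\Gamma)} .$$
Testing against compactly supported smooth sections gives $LGf=f$. In particular $LGf=0$ in $|Z|<2R$. The interior estimate at scale $R$ yields
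$$\sup_{|Z|\le2}|Gf|\le CR^{-d/2}\|Gf\|_{L^2(|Z|<2R)}\le CR^{1-d/2}\|f\|_{L^2(\Gamma)}.\tag{16}$$
The constant is uniform because $\varepsilon R$ is small.

By (15) and (16), the operator $\mathcal E=L\mathcal VG$ on $L^2(\Gamma)$ satisfies
$$\|\mathcal E\|\le CR^{-n}+C_R\varepsilon .$$
Now fix $R$ so large that $\|\mathcal E\|\le\frac12$ for all sufficiently small $\varepsilon$.

### 6.3. Conclusion

Let $v\in\mathcal H_{\ge0}$ have bounded spectral support. Such $v$ are dense in $\mathcal H_{\ge0}$. The section $\Phi_0(t)=e^{-t\varepsilon A}v$ solves $L\Phi_0=0$. It is a rescaling of a fixed smooth section, so $\sup_{|Z|\le2}|\Phi_0|$ is bounded independently of $\varepsilon$. Define
$$f=-(1+\mathcal E)^{-1}L\mathcal V\Phi_0,\qquad\Phi=\Phi_0+Gf,\qquad V=\mathcal V\Phi .$$
Then $LV=L\mathcal V\Phi_0+\mathcal Ef=-f$ for $t>0$. Since $V$ is smooth with compact support,
$$Gf(0)=-\int_0^\infty e^{s\varepsilon A}P_-f(s)\,ds=\int_0^\infty\frac d{ds}\big(e^{s\varepsilon A}P_-V(s)\big)ds=-P_-V(0).$$
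Therefore
$$\varphi_\varepsilon:=\Phi(0)+V(0)=v+P_+V(0)\in\mathcal H_{\ge0}.$$
Since $V(0)\in C_c^\infty(M,E)$, the section $\varphi_\varepsilon$ lies in the domain of every power of $A$. So it is smooth.

For $|x|<1$ both cutoffs equal $1$ at $(0,x)$, and so
$$\varphi_\varepsilon(x)=\big(\mathcal S[L,\chi_1]\Phi\big)(0,x).$$
The number $\varepsilon|x|$ is the $g$-distance to $p$. Thus (10) gives the required decay near $p$.

Finally, (15) and (16) bound $\|f\|$ and $\|V(0)\|$ independently of $\varepsilon$. In the original metric this means
$$\|\varphi_\varepsilon-v\|\le C_{R,v}\,\varepsilon^{n/2}\to0 .\qquad∎$$

## 7. The remaining proofs

**Proof of Proposition 4.**

(a) We use the Levinson–Beurling theorem [K, Chapter VII]. It states that a finite complex measure $\sigma$ is zero if $\hat\sigma$ vanishes on an interval and
$$\int_1^\infty\lambda^{-2}\log|\sigma|((-\infty,-\lambda])\,d\lambda=-\infty .$$
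Suppose $\varphi$ vanishes on a nonempty open set $O$. For $u\in C_c^\infty(O,E)$, put $\sigma(S)=(1_S(A)\varphi,u)$. Finite propagation speed gives $\hat\sigma=0$ near $0$. Also $|\sigma|((-\infty,-\lambda])\le\|u\|T_\varphi(\lambda)$. Hence $\sigma=0$. So $A^k1_I(A)\varphi$ vanishes on $O$ for all $k$ and all bounded intervals $I$. By (3), $\varphi=0$.

(b) Put $N_j=\lceil\omega(2^{j+1})\rceil$, so that $\sum N_j2^{-j}<\infty$. The classical product
$$\hat\gamma(\lambda)=\prod_{j\ge j_0}\Big(\frac{\sin(e2^{-j}\lambda)}{e2^{-j}\lambda}\Big)^{N_j}$$
is the transform of a probability measure $\gamma$ supported in $|t|\le e\sum_{j\ge j_0}N_j2^{-j}$. It satisfies $|\hat\gamma(\lambda)|\le e^{-\omega(|\lambda|)}$ for $|\lambda|\ge2^{j_0}$.

Given a nonempty open set $O$, take $0\ne u\in C_c^\infty(O,E)$ and put $\varphi=\int e^{itA}u\,d\gamma(t)$. Then $T_\varphi=O(e^{-\omega})$, and $\varphi\to u$ as $j_0\to\infty$. For large $j_0$, the section $\varphi$ is nonzero and, by finite propagation speed, supported in $O$.

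(c) For each $N$, consider the sets
$$\{\varphi:T_\varphi(\lambda)<e^{-\lambda}\text{ for some }\lambda>N\},\qquad\{\varphi:m_\varphi(p,r)<e^{-1/r}\text{ for some }r<1/N\}.$$
Both are open and dense in $\mathcal H$. By Baire's theorem, some $\varphi\ne0$ lies in all of them. By monotonicity, each corresponding interval $[\lambda,2\lambda]$ or $[r/2,r]$ contributes at most $-\frac12$ to the relevant integral. The positive parts of both integrands are integrable, so both integrals equal $-\infty$. ∎

**Proof of Corollary 5.** On differential forms take $D=\mathrm d+\mathrm d^*+c(-1)^{\deg}$. By completeness, $D$ and $D^2$ are essentially self-adjoint [C], and $A^2$ restricts to $c^2-\Delta_g$ on functions. The form
$$\varphi=(|A|+A)u=(c^2-\Delta_g)^{1/2}u+cu+\mathrm du$$
lies in $\mathcal H_{\ge0}$. Theorem 1 gives $\varphi=0$. Its degree one part is $\mathrm du$, so $u$ is constant. A nonzero constant would make the integral in the hypothesis finite. ∎
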